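\documentclass[letterpaper,11pt]{article}
\usepackage{natbib}
\usepackage{amssymb,amsmath}
\usepackage[onehalfspacing]{setspace}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}

\begin{document}
\title{Quality Selection in Two-Sided Markets:\\ A Supporting Line Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A platform that decides which sellers to admit, and what to reveal about them, is in effect choosing a menu of prices and qualities from a set fixed by market equilibrium. Light, Johari and Weintraub proved that a menu with one item is optimal when this set is regular and $F(m)m$ is strictly convex, where $F$ is the distribution of buyers' types. We give a short, self-contained proof of their theorem. One supporting line of the posted-price revenue curve bounds the revenue from every upgrade in a menu, and the bounds telescope. The argument needs convexity only below the monopoly price, and we show that this weaker condition cannot be relaxed further.
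\end{abstract}

\section{Introduction}

Many service platforms exclude their weakest sellers and present the rest to buyers as interchangeable. \citet{LJW}, henceforth LJW, explain when this practice maximizes revenue. In their models a disclosure policy leads, in equilibrium, to a menu of price-quality pairs, so the platform solves a price discrimination problem in which only certain menus are available. Their main theorem states that, under a regularity condition on the available menus and a convexity condition on demand, a menu with a single pair is optimal.

In this paper we give a simpler proof of that theorem. The original proof has six steps and compares menus in two stages. It first replaces a menu by its most expensive pair, which need not be feasible on its own, by applying Jensen's inequality to a perspective function of two variables. It then moves from that pair to a feasible one, using first order conditions and a distinction between two cases.

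We make the comparison in one stage. Let $R(m)=m(1-F(m))$ be the revenue from offering one unit of quality at price $m$, and draw a supporting line $\alpha m+\beta$ of $R$ at the unit price of the \emph{feasible} pair $(p,q)$. An upgrade that adds $\Delta p$ to the price and $\Delta q$ to the quality earns at most $\alpha\Delta p+\beta\Delta q$. Adding up the upgrades, a menu whose top pair lies below $(p,q)$ earns at most $\alpha p+\beta q$, which is exactly what $(p,q)$ earns. The argument uses no intermediate menu, no convex function of two variables and no first order conditions.

The shorter argument also proves more. It requires convexity only up to the monopoly price, and so it covers exponential and log-normal types, which the original theorem excludes. This requirement is necessary if the conclusion is to hold for all regular constraint sets.

Section \ref{sec:lit} reviews earlier work, and Section \ref{sec:toy} shows the argument in an example. Section \ref{sec:main} sets out the model and states the results. Section \ref{sec:concl} concludes. The Appendix contains the proofs, which use none of the results we cite.

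\subsection{Related Literature}\label{sec:lit}

We draw on three lines of work.

\noindent\textbf{Quality selection.} The model and the theorem are due to LJW, whose results we number as in the arXiv version. We keep two ingredients of their proof: the standard description of buyers' choices by thresholds, and the use of compactness to pass to a maximal pair.

\noindent\textbf{Nonlinear pricing.} The buyers' side of the model goes back to \citet{MR78} and \citet{MR84}. Our Step 1 views a menu as a sequence of separately priced upgrades. This is the demand profile method of \citet{Wilson} and the upgrades approach of \citet{JM}. For lotteries over one good the same decomposition is used by \citet{BCKW}.

\noindent\textbf{Selling under a budget.} Concavity of $R$ is known as decreasing marginal revenue \citep{CG}. Under this condition \citet{DHP} show that deleting options raises revenue if the highest type's utility is unchanged, which gives another route to the first stage of LJW.

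Closest to our argument is Section 3.1 of \citet{CMM}, on one buyer with a public budget. They observe that posting the budget as the price is optimal if the budget binds and $R'$ is nonincreasing below the monopoly price. After a normalization of quality, this is the comparison we make between a menu and a pair above it. In particular, the observation that curvature matters only below the monopoly price is already theirs. They reach it through Myerson's virtual surplus formula, two normalizations of the allocation rule and a variational problem, where we use a finite sum. The slope $\alpha$ can be read as a Lagrange multiplier on the budget, a device familiar from \citet{LR} and \citet{FHL}. Our contribution is to reduce the theorem of LJW to this one linear bound, and to identify the exact condition on demand under which it holds.

\section{A Simple Motivating Example}\label{sec:toy}

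Let types be uniform on $[0,1]$, and let a buyer of type $m$ value a pair $(p,q)$ at $mq-p$. If the platform keeps all its sellers, buyers face two pairs $(p_L,q_L)$ and $(p_H,q_H)$ with $q_L<q_H$, and both are sold. If it bans the low quality sellers, buyers face one pair $(p,q_H)$. Suppose that the ban raises the high price but leaves it below the monopoly price, so that $p_H\le p\le q_H/2$.

Put $t=p/q_H$. For $m\in[0,1]$,
\[
R(m)=m(1-m)=(1-2t)m+t^2-(m-t)^2\le(1-2t)m+t^2 .
\]
Under the first policy the platform sells a basic product at the unit price $m_1=p_L/q_L$ and an upgrade at the unit price $m_2=(p_H-p_L)/(q_H-q_L)$. Since $1-2t\ge0$, its revenue is
\[
q_LR(m_1)+(q_H-q_L)R(m_2)\le(1-2t)p_H+t^2q_H\le(1-2t)p+t^2q_H=p(1-t).
\]
The last expression is the revenue under the ban. The general proof is the same calculation with more terms in the sum.

\section{The Constrained Price Discrimination Problem}\label{sec:main}

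\subsection{Preliminaries}

\noindent\textbf{Menus.} A \emph{menu} is a finite set of pairs $(p,q)$ with price $p\ge0$ and quality $q>0$. We compare pairs coordinatewise.

\noindent\textbf{Buyers.} Types have a continuous distribution function $F$ with support $[a,b]$, where $0\le a<b\le\infty$. An infinite endpoint is understood to be excluded from an interval. A buyer of type $m$ picks a pair that maximizes $mq-p$, or buys nothing and gets zero. Ties have probability zero. A pair is \emph{sold} if a positive mass of buyers picks it. The revenue $\pi(C)$ of a menu $C$ is the expected payment.

\noindent\textbf{Constraint set.} The platform chooses from a nonempty set $\mathcal C$ of menus, and a menu is \emph{optimal} if it maximizes $\pi$ over $\mathcal C$. As in the proof of LJW, unsold pairs are discarded from every menu, which does not change revenue, and menus that sell nothing are ignored.\footnote{The theorem needs this convention, because LJW impose regularity only on menus in which every pair is sold. Otherwise, with $F$ uniform on $[0,1]$, the set consisting of $\{(1/2,1),(2,1)\}$ and $\{(1/10,1)\}$ would be regular, and only the first menu would be optimal.} A menu with $k$ pairs is then called \emph{$k$-separating}, and its most expensive pair is its \emph{top pair}.

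We identify a $1$-separating menu with its pair, and write $\mathcal C_1\subseteq\mathbb R^2$ for the set of such menus in $\mathcal C$. A pair in $\mathcal C_1$ is \emph{maximal} if no other pair in $\mathcal C_1$ is at least as large in both coordinates.

\noindent\textbf{Revenue curve.} For $m\ge0$ let $R(m)=m(1-F(m))$. A single pair earns
\[
\pi(p,q)=p\bigl(1-F(p/q)\bigr)=qR(p/q).
\]
Let $m^M$ be the smallest maximizer of $R$, with $m^M=\infty$ if there is none. Then $a\le m^M\le b$, and the smallest monopoly price for quality $q$ is $p^M(q)=qm^M$.

\subsection{Optimality of $1$-Separating Menus}

\noindent\textbf{Regularity.} The condition on the constraint set is that of LJW.

\begin{definition}\label{def:reg}
The set $\mathcal C$ is regular if:

(i) for each $C\in\mathcal C$, some pair in $\mathcal C_1$ is at least as large as the top pair of $C$;

(ii) whenever $(p^H,q^H)$ has the highest price in $\mathcal C_1$, we have $p^H\le p^M(q^H)$.
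\end{definition}

In a market, (i) says that removing the weaker sellers lowers neither the price nor the quality of the best ones. Condition (ii) says that the highest price available with a single pair does not exceed the monopoly price.

\noindent\textbf{Main result.} LJW assume that $F(m)m$ is strictly convex on $[a,b]$. Since $m^M\le b$, the following statement contains their Theorem 1.

\begin{theorem}\label{thm:main}
Let $\mathcal C$ be regular and $\mathcal C_1$ compact. If $F(m)m$ is convex on $[a,m^M]$, then $\mathcal C$ has an optimal menu that is $1$-separating and maximal in $\mathcal C_1$.
\end{theorem}

The two-stage comparison of LJW is not available in this generality, because its first stage can be false. For $F(m)=1-e^{-m}$ we have $m^M=1$, and the convexity hypothesis holds. Yet the menu $\{(2,1),(6,2)\}$ earns $2e^{-2}+4e^{-4}>0.34$, while its top pair alone earns $6e^{-3}<0.30$.

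\noindent\textbf{Ties.} As in the proof of LJW, maximality refers to a suitably chosen optimum. If $F$ is uniform on $[1,2]$ and $\mathcal C$ consists of the two single pairs $(1/2,1)$ and $(1/2,2)$, then all their hypotheses hold and both pairs are optimal, but the first is not maximal. This can happen only when every buyer is served.

\begin{proposition}\label{prop:ties}
Under the hypotheses of Theorem \ref{thm:main}, every optimal pair $(p',q')\in\mathcal C_1$ with $F(p'/q')>0$ is maximal.
\end{proposition}

\noindent\textbf{Convexity below the monopoly price.} The hypothesis on $F$ follows from a standard assumption in pricing, by an argument of \citet{LP} that we repeat in the Appendix.

\begin{corollary}\label{cor:igfr}
Suppose that $F$ has a continuous density $f$ on $(a,b)$ and that the generalized failure rate $mf(m)/(1-F(m))$ is nondecreasing there. Then the conclusion of Theorem \ref{thm:main} holds for every regular $\mathcal C$ with $\mathcal C_1$ compact.
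\end{corollary}

This covers the exponential, gamma, Weibull and log-normal families; see \citet{Lar} and \citet{BM} on this class of distributions.

\subsection{Necessity of the Convexity Condition}

\begin{proposition}\label{prop:nec}
If $F(m)m$ is not convex on $[a,m^M]$, then there is a regular constraint set with two menus whose only optimal menu is $2$-separating.
\end{proposition}

Thus a $1$-separating menu is optimal for every regular $\mathcal C$ with $\mathcal C_1$ compact if and only if $F(m)m$ is convex on $[a,m^M]$.

This corrects Proposition 3 of LJW, which asserts that a failure of convexity anywhere in $(a,b)$ yields a regular counterexample. We use their construction, but it satisfies condition (ii) only when the unit price of the top pair is at most $m^M$. For instance, the standard exponential distribution conditioned on $[0,3]$ violates convexity on $(2,3)$, and Corollary \ref{cor:igfr} shows that it admits no regular counterexample with $\mathcal C_1$ compact.

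\section{Conclusions}\label{sec:concl}

The optimality of a single price-quality pair rests on one linear bound. Regularity places each maximal pair on the rising part of the revenue curve, and a supporting line at that point bounds the revenue of every menu below the pair. In any market for which regularity has been verified, the platform can therefore disregard the curvature of revenue above the monopoly price. Condition (ii) is what makes that region irrelevant, so this weakening should not be carried over to the results of LJW that do without it.

\appendix
\section{Appendix}

\subsection{Proof of the Main Result}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix $C=\{(p_1,q_1),\ldots,(p_k,q_k)\}\in\mathcal C$. Every pair is sold, so the qualities are distinct. Label them so that $q_1<\cdots<q_k$, put $p_0=q_0=0$, and let
\[
\Delta p_i=p_i-p_{i-1},\qquad \Delta q_i=q_i-q_{i-1},\qquad m_i=\Delta p_i/\Delta q_i .
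\]

\textbf{Step 1.} The top pair of $C$ is $(p_k,q_k)$, and $\pi(C)=\sum_{i=1}^k\Delta q_i\,R(m_i)$.

\textbf{Proof of Step 1.} Pair $j$ gives type $m$ the utility $\sum_{i\le j}(m-m_i)\Delta q_i$. A buyer who picks pair $j<k$ thus has $m_j\le m\le m_{j+1}$. A positive mass of buyers does so, hence $0\le m_1<\cdots<m_k$ and prices increase with the index. Apart from ties, type $m$ therefore takes exactly the upgrades with $m_i<m$. So $\pi(C)=\sum_i\Delta p_i(1-F(m_i))=\sum_i\Delta q_i\,R(m_i)$.

\textbf{Step 2.} For each maximal $(p,q)\in\mathcal C_1$ there are $\alpha,\beta\ge0$ such that $R(m)\le\alpha m+\beta$ for all $m\ge0$ and $\alpha p+\beta q=\pi(p,q)$.

\textbf{Proof of Step 2.} Let $(p^H,q^H)$ have the highest price in $\mathcal C_1$. Then $p\le p^H$, and $q\ge q^H$ by maximality. So $t:=p/q\le p^H/q^H\le m^M$ by condition (ii).

The function $F(m)m$ vanishes on $[0,a]$ and is nondecreasing and convex on $[a,m^M]$. Hence $R$ is concave on $[0,m^M]$. Since $R$ peaks at $m^M$, the function $\bar R(m)=R(\min\{m,m^M\})$ is concave on $[0,\infty)$, lies above $R$, and equals $R$ at $t$. (If $m^M=\infty$, then $\bar R=R$.) Let $\alpha m+\beta$ be a supporting line of $\bar R$ at $t$, taking $\alpha=1$ and $\beta=0$ if $t=0$. The line lies above $R\ge0$ on all of $[0,\infty)$, so $\alpha,\beta\ge0$. It touches $R$ at $t$, so $\alpha p+\beta q=qR(t)=\pi(p,q)$.

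\textbf{Step 3.} Some maximal pair in $\mathcal C_1$ earns at least $\pi(C)$.

\textbf{Proof of Step 3.} The pairs in $\mathcal C_1$ that are at least $(p_k,q_k)$ form a compact set, which is nonempty by condition (i). Choose $(p,q)$ in this set with $p+q$ largest. It is maximal in $\mathcal C_1$, and Steps 1 and 2 give
\begin{equation}\label{eq:chain}
\pi(C)=\sum_{i=1}^k\Delta q_i\,R(m_i)\le\sum_{i=1}^k(\alpha\Delta p_i+\beta\Delta q_i)=\alpha p_k+\beta q_k\le\alpha p+\beta q=\pi(p,q).
\end{equation}

Finally, the continuous function $\pi$ has a maximizer on the compact set $\mathcal C_1$. Step 3, applied to that maximizer, gives a maximal pair that is also best in $\mathcal C_1$. Step 3, applied to an arbitrary $C\in\mathcal C$, shows that this pair is optimal.
\end{proof}

\subsection{Proofs of the Remaining Results}

\begin{proof}[Proof of Proposition \ref{prop:ties}]
Apply Step 3 to $C=\{(p',q')\}$, and put $t'=p'/q'>0$. By optimality, equality holds throughout \eqref{eq:chain}. Thus $R(t')=\alpha t'+\beta$ and $\alpha(p-p')=\beta(q-q')=0$.

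If $\beta=0$, then $1-F(m)\le\alpha$ for all $m>0$, so $\alpha\ge1$. This contradicts $\alpha=R(t')/t'=1-F(t')<1$. Hence $\beta>0$ and $q=q'$. If $p>p'$, then $\alpha=0$, so $t'$ maximizes $R$ although $t'<p/q\le m^M$. This contradicts the definition of $m^M$. Therefore $(p',q')$ is the maximal pair $(p,q)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:igfr}]
Let $g(m)=mf(m)/(1-F(m))$, so that $R'=(1-F)(1-g)$ on $(a,b)$. If $g(m_0)>1$, then $R$ is nonincreasing on $[m_0,\infty)$. It then attains its maximum in $[0,m_0]$, so $m^M\le m_0$. Consequently $g\le1$ on $(a,m^M)$. On this interval $R'$ is a product of two nonnegative nonincreasing functions, and so it is nonincreasing. Hence $F(m)m=m-R(m)$ is convex on $[a,m^M]$, and Theorem \ref{thm:main} applies.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:nec}]
Since $R$ is not concave on $[a,m^M]$, there are $x<y$ in this interval and $\lambda\in(0,1)$ such that $t=\lambda x+(1-\lambda)y$ satisfies $R(t)<\lambda R(x)+(1-\lambda)R(y)$. Note that $y<b$, because a finite $b$ has $R(b)=0$ and so exceeds $m^M$.

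Let $\mathcal C$ consist of $C=\{(\lambda x,\lambda),(t,1)\}$ and $C'=\{(t,1)\}$. Under $C$, the types in $(x,y)$ pick the first pair and the types above $y$ pick the second. Both groups have positive mass, and the pair in $C'$ is sold as well. Condition (i) holds because both menus have the top pair $(t,1)$, and condition (ii) holds because $t\le m^M$. By the formula of Step 1, which uses no convexity,
\[
\pi(C)=\lambda R(x)+(1-\lambda)R(y)>R(t)=\pi(C').
\]
So $C$ is the only optimal menu.
\end{proof}

\end{document}
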